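# Parallel Fault Diagnosis with an Honest Majority: Seven Rounds Suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ processors is good or faulty, and a strict majority is good. In each round, processors are matched in disjoint pairs and one member of each pair tests the other. Good testers report truthfully and faulty testers report arbitrarily. Beigel, Hurwood and Kahale (1995) showed that ten rounds suffice to identify all faulty processors and that five are necessary. We show that seven rounds suffice for all sufficiently large $n$. The algorithm is deterministic and never errs, even when the majority is a single processor. Whether the optimum is five, six or seven remains open.

*Keywords:* fault diagnosis, honest majority, round complexity, expanders

## 1 Introduction

A supervisor who cannot inspect the members of a system must rely on what they report about one another. Preparata, Metze and Chien (1967) formalized this problem for processors that test each other. Faulty processors may collude, so diagnosis can be guaranteed only if good processors form a strict majority. Tests on disjoint pairs can run simultaneously, and the natural measure of time is then the number of rounds.

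Let $R(n)$ be the least number of rounds in which a deterministic adaptive algorithm can diagnose $n$ processors with a good majority. To our knowledge, the best bounds for large $n$ have been $5\le R(n)\le 10$, both due to Beigel, Hurwood and Kahale (1995). We prove that $R(n)\le 7$ for large $n$. We do not improve the lower bound, and so we do not determine $R(n)$ exactly.

There are two obstacles to saving rounds. The first is finding processors that can be trusted. After four rounds, the sets known to share a status are small and of unequal sizes. We connect them by a single random matching. The analysis counts only those fault patterns that leave the good processors a majority, which makes sets of 8 to 40 processors large enough.

The second obstacle is that the trusted processors may be far fewer than the undiagnosed ones. For example, almost every first-round test may end in an accusation. We arrange the accusing pairs in a row and let neighboring pairs test each other. Two further rounds then diagnose the row, however long it is, using essentially two trusted processors for each pair with no good member. The majority assumption supplies this number.

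Section 2 gives the model. Section 3 presents the algorithm and states the results. Section 4 concludes, and the longer proofs are in the Appendix.

### 1.1 Literature Review

Hakimi and Nakajima (1984) studied adaptive diagnosis, and Schmeichel, Hakimi, Otsuka and Sullivan (1990) studied its parallel version. Beigel, Kosaraju and Sullivan (1989) showed that a constant number of rounds suffices. Beigel, Margulis and Spielman (1993) reduced the constant to 32. Besides the bounds above, Beigel, Hurwood and Kahale (1995) showed that four rounds suffice when at most 3% of the processors are faulty. Goodrich (2008) adapted these methods to detecting cheaters in grid computations.

We use several ideas from earlier work. The last three papers merge processors that vouch for each other and connect the resulting sets by a random directed graph. Setting aside conflicting pairs is the cancellation step of majority algorithms (Boyer and Moore (1991)). Chains of endorsements are standard in the sequential problem (see Wildon (2010)). Alon, Mossel and Pemantle (2020) use expansion to decide between competing explanations of the reports under a bare majority. Our contributions are the schedule, the weighted count behind Proposition 1, and the two-round procedures of Propositions 2 and 3.

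## 2 Diagnosis Through Pairwise Tests

There are $n$ processors and an unknown set $G$ of good ones, with $|G|>n/2$. In each round the algorithm chooses disjoint ordered pairs $(u,v)$, possibly depending on earlier reports, and $u$ *accepts* or *rejects* $v$. A good $u$ accepts $v$ if and only if $v$ is good. A faulty $u$ may give either report. We count only rounds, and place no limit on the algorithm's computation.

**Definition 1.** A *scenario* is a set of more than $n/2$ processors that, taken as the set of good processors, is consistent with the reports so far. A processor is *known* good, or known faulty, if it is so in every scenario. It is *diagnosed* if its status is known.

The *surplus* of a set of processors is its number of good members minus its number of faulty members. Its *deficit* is the negative of its surplus. In every scenario, the whole system has positive surplus.

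A *block* is a set of processors that is strongly connected by acceptances. A single processor is a block. All members of a block have the same status, so we speak of good and faulty blocks, and of one block testing another.

To *compare* two blocks, we let each test the other in the same round, which uses two members of each. If both accept, the blocks merge. Otherwise they are *in conflict*, and at most one of them is good.

A *chain* is a sequence of disjoint blocks, each of which has accepted the next. The good blocks of a chain form a final segment. A *tail* of a block is an outside processor that has accepted one of its members. A *helper* is a known good processor available to perform tests.

**Definition 2.** A *piece* is either a chain of single processors, or a block together with a set of its tails that is smaller than the block.

**Lemma 1.** *A piece can be diagnosed in two rounds with one test by a helper, and this test may be placed in either round. A chain of blocks of size at least two can be diagnosed in one round with one test by a helper.*

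**Proof.** For a chain, let the helper test the last block and let each block test its predecessor. Read these reports starting from the helper. They are reliable up to and including the first rejection, and every block that precedes a faulty block in the chain is faulty.

These tests form a path. They fit in one round if each block has at least two members. Otherwise we assign them alternately to two rounds, starting with either one.

For a block with tails, let the helper test one member while the other members test the tails. If the block is good, their reports are reliable. If it is faulty, so are its tails. ∎

## 3 A Seven-Round Algorithm

### 3.1 Rounds 1 to 4

We call a processor *dead* when the description below identifies it as faulty. Dead processors are counted in the surplus of the object with which they are listed. Whenever objects are taken two or five at a time, any left over go to the *remainder*.

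**Round 1.** Pair the processors, and let the first member of each pair test the second. A pair with a rejection is a *narrow cell*, and its two processors are its *sides*.

**Round 2.** Take the accepting pairs two at a time, say $(a,b)$ and $(a',b')$. Let $b$ test $a'$ and let $b'$ test $a$.

- If both accept, the four processors form a block, called a *square*.
- If exactly one rejects, say $b'$, then $a$ is dead. The chain $(b,a',b')$, listed with $a$, is a *triple*.
- If both reject, the four processors form a *cross*.

We withhold a few objects as a *reserve*. After round 1, put 1000 narrow cells in the reserve, or all of them if there are fewer. After round 2, add crosses until the reserve has at least 1000 cells or no cross remains. A cross counts as the two cells $\{b,a'\}$ and $\{b',a\}$. The reserve is *full* if it has at least 1000 cells. It has at most 2002 processors, which are idle until round 5.

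**Round 3.** Compare the squares two at a time. The result is either a block of size 8 or a *wide cell*, whose sides are the two conflicting squares.

In each cross, let $b$ test $a$ and let $b'$ test $a'$.

- If both accept, we obtain a wide cell with conflicting sides $\{a,b\}$ and $\{a',b'\}$.
- If exactly one rejects, say $b$, then $a$ is dead. We obtain a wide cell, listed with $a$, with conflicting sides $\{a',b'\}$ and $\{b\}$. The side $\{b\}$ is *passive*. All other sides of narrow and wide cells are *active*.
- If both reject, then $a$ and $a'$ are dead, and $b,b'$ form a *couple*. In general, a couple is two processors listed with two dead ones.

Take the triples two at a time, say $(u,v,w)$ and $(u',v',w')$. Let $w$ test $v'$ and let $w'$ test $v$.

- If both accept, the block $\{v,w,v',w'\}$ is a *kernel*. It is listed with its tails $u,u'$ and the two dead processors. These eight processors have surplus at most $4$ if the kernel is good, and surplus $-8$ otherwise.
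- If exactly one rejects, say $w'$, then $u$ and $v$ are dead. Four of the eight processors are now dead, and we form two couples.
- If both reject, the eight processors form a *discard*. At most three of them are good. Indeed, if $v$ is good then $u',v',w'$ are faulty, the same holds symmetrically, and if $v,v'$ are both faulty then only $w,w'$ can be good.

**Round 4.** Take the blocks of size 8 five at a time and compare every two of the five. We call such a group a *clique*. Take the kernels five at a time, arrange the five in a cycle, and compare neighbors. We call such a group a *ring*. The blocks that result from the mergers in a group are its *classes*.

The table designates certain classes as *hubs*. It also defines the *penalty* of a group in a scenario.

| Type | Group | Hubs | Penalty if the hub is good | Penalty if it is faulty |
|---|---|---|---|---|
| 1 | Clique with at most two classes | Every class | 0 | 0 |
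| 2 | Clique with classes of sizes 24, 8, 8 | The class of size 24 | 16 | 0 |
| 3 | Ring with one class | The class, of size 20 | 0 | 20 |
| 4 | Ring with classes of sizes 16, 4 | The class of size 16 | 8 | 12 |

In each of these groups, any two classes are in conflict. Together with the bounds for kernels, this gives, in every scenario,

$$
\text{surplus of the group}\le(\text{size of its good hubs})-(\text{size of its faulty hubs})-\text{penalty}. \tag{1}
$$

Every other clique or ring is a discard. Apart from dead processors, **each discard splits into pieces whose number is at most its deficit**:

- Two discarded triples form two pieces and have deficit at least 2.
- A discarded clique has at most five classes and at most 16 good processors, so its deficit is at least 8.
- A discarded ring has at most three good kernels, since four good kernels would lie in one class. Its deficit is therefore at least 4. If it has five classes, at most two kernels are good and the deficit is at least 16. Each class with its tails is a piece.

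The remainder has at most $1+2+4+4+32+32=75$ processors.

### 3.2 Strips and the Line

The cells and couples are put to work in parallel with the tests above.

Arrange the narrow cells outside the reserve in a row, called the *narrow strip*. Arrange the wide cells in another row, the *wide strip*. In each strip, every active side of cell $i$ tests every active side of cell $i+1$. In the narrow strip, these tests take rounds 2 and 3 for odd $i$, and rounds 4 and 5 for even $i$. In the wide strip, active sides have at least two members, so we use round 4 for odd $i$ and round 5 for even $i$.

A cell is *empty* if none of its active sides is good. An empty cell has deficit at least 2, and every other cell has deficit 0.

In round 4, the first member of each couple tests the second, and the first tail of each kernel tests the second. After round 4, for each kernel contained in a hub, we regard its two tails and two dead processors as a further couple. In round 5, we order all couples and let the second member of each test the first member of the next. The resulting path of tests is the *line*.

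If the line has $f$ faulty members, then with its dead processors it has deficit $2f$. It contains at most $2f$ rejections, so it splits into at most $2f+1$ chains.

### 3.3 Round 5

Let $N$ be the number of processors in hubs, and let $N_0$ be a sufficiently large absolute constant. For a set $X$ of hubs, $|X|$ denotes its number of processors. If $N<N_0$, round 5 consists only of the tests in Section 3.2.

Suppose $N\ge N_0$. In each hub, designate half of the members as testers and half as targets. Choose 2002 *special* hubs of size at least 16, and withdraw one tester and one target from each. Using the withdrawn processors, let each reserve processor be tested by a different special hub, and let each remainder processor test a different special hub. Finally, match the other testers to the other targets by a bijection.

**Proposition 1.** *If $N\ge N_0$, the bijection can be chosen, from the reports of rounds 1 to 4, so that the following always holds. Let $K$ be the set of hubs known good after round 5, let $S$ be the set of other good hubs, and let $F$ be the set of faulty hubs. Then $|K|\ge N/6$ and $|S|\le\frac45|F|$.*

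**Proof.** See Appendix A. ∎

The proof uses a random bijection and a union bound. Small hubs admit many fault patterns, but by (1) they often incur penalties. A scenario with a large total penalty needs a large share of good hubs, and good hubs are then more likely to test each other.

### 3.4 Rounds 6 and 7

The next two results diagnose the strips. Neither procedure needs to know the number of empty cells.

**Proposition 2.** *A wide strip with $e$ empty cells can be diagnosed in rounds 6 and 7 using at most $2e+1$ helpers in each round.*

**Proof.** See Appendix B. ∎

**Proposition 3.** *Suppose that a narrow strip with $e$ empty cells is given any number $k\ge 2e+1$ of helpers in round 6. Then its diagnosis can be completed in round 7 using at most $2e+2$ helpers from outside the strip.*

**Proof.** See Appendix C. ∎

Both procedures first examine a few chains that together contain one side of every cell. Where such a chain is good, the opposite sides are faulty. Where it is faulty, the opposite sides form chains that break only at empty cells. The narrow case is harder because a single processor cannot both test and be tested in round 6.

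When there are few hubs, Proposition 1 is unavailable. In that case there are also few empty cells, and long chains can play the role of the hubs.

**Proposition 4.** *If $N<N_0$ and $n$ is sufficiently large, all processors can be diagnosed by the end of round 7.*

**Proof.** See Appendix D. ∎

**Theorem 1.** *For all sufficiently large $n$, a deterministic algorithm diagnoses any $n$ processors with a strict good majority in seven rounds. That is, $R(n)\le7$.*

**Proof.** See Appendix E. ∎

The reason is that, up to a constant, each part of the system outside the hubs needs no more helpers than its deficit. The majority assumption makes the surplus of the hubs cover these deficits, and Proposition 1 converts that surplus into helpers. The reserve covers the additive constants.

## 4 Conclusion

Seven rounds suffice for fault diagnosis in large systems under the weakest assumption that makes diagnosis possible. With the lower bound of Beigel, Hurwood and Kahale (1995), this gives $R(n)\in\{5,6,7\}$ for large $n$. The exact value remains open. We have not optimized the threshold on $n$. The round-5 bijection is shown to exist by a probabilistic argument and can be found by exhaustive search, but we do not give an efficient deterministic construction.

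## 5 Appendix

### Appendix A: Proof of Proposition 1

Consider two scenarios after round 4, possibly equal. Let $C$ be the set of hubs good in both, $D$ the set faulty in both, and $O$ the set of other hubs. Let $\rho\le75$ be the number of remainder processors good in both, and let $\Pi\ge0$ be the average of the two total penalties.

Cells, couples formed in round 3, and discards have nonpositive surplus. Summing (1) over the groups and averaging over the two scenarios therefore gives

$$
0<\rho+|C|-|D|-\Pi. \tag{2}
$$

We show that a uniformly random bijection has the following two properties with probability tending to one as $N\to\infty$. All estimates are uniform in the earlier reports. Put $q=N/5-100$.

**(E1)** If $X$ is a set of hubs with $|X|\le N/5$, then the hubs outside $X$ that are tested by $X$ have total size at least $\frac54|X|$. So do the hubs outside $X$ that test $X$.

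**(E2)** For any two scenarios and any $X\subseteq C$, let $Y$ be the set of hubs outside $X\cup D$. If $|X|\ge q$ and $|Y|\ge q$, then some hub in $X$ tests some hub in $Y$.

The bijection matches $M=N/2-2002$ testers to $M$ targets. Let $X,Y$ be disjoint sets of hubs of sizes $xN,yN$. If $X$ has $a$ of these testers and $Y$ has $b$ of these targets, the probability that there is no test from $X$ to $Y$ is

$$
\binom{M-b}{a}\Big/\binom Ma=\exp\left(-\tfrac N2\,\psi(x,y)+o(N)\right), \tag{3}
$$

where

$$
\psi(x,y)=(1-x-y)\ln(1-x-y)-(1-x)\ln(1-x)-(1-y)\ln(1-y).
$$

Note that $\partial\psi/\partial y=\ln\frac{1-y}{1-x-y}\ge0$.

**Property (E1).** By symmetry it suffices to treat the first assertion. There are at most $N/16$ hubs, each of size at least 8. Write $w=|X|=xN$.

First suppose $0<x\le0.07$. A violation gives a set $Z$ of hubs, with $|Z|<5w/4$, such that all tests from $X$ land in $X\cup Z$. Since $\sum_{i\le j}\binom hi\le(\mathrm eh/j)^j$, there are at most $(\mathrm e/(2x))^{w/8}$ choices of $X$ and $(2\mathrm e/(5x))^{5w/32}$ choices of $Z$.

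Special hubs have size at least 16, so $X$ has at least $7w/16$ testers in the bijection. For large $N$, the probability that all their tests land in $X\cup Z$ is at most $(2.26x)^{7w/16}$. The product of the three bounds is

$$
\left[(\mathrm e/2)^4(2\mathrm e/5)^5(2.26)^{14}x^5\right]^{w/32}\le(14w/N)^{5w/32}.
$$

This is at most $0.98^{5w/32}$ and tends to zero for each fixed $w$. Hence the sum over $1\le w\le0.07N$ tends to zero.

Now suppose $0.07\le x\le0.2$. A violation gives a set $Y$ of size at least $(1-9x/4)N$, disjoint from $X$, that receives no test from $X$. We have

$$
\psi(x,1-9x/4)=-x\ln x-(1-x)\ln(1-x)-\kappa x,\qquad \kappa=\tfrac94\ln\tfrac94-\tfrac54\ln\tfrac54<1.55.
$$

This concave function exceeds $0.14$ at both $x=0.07$ and $x=0.2$. There are at most $3^{N/16}\le\exp(0.069N)$ pairs $(X,Y)$, so (3) and a union bound complete this case.

**Property (E2).** We count the partitions $(X,Y,D)$ that can arise. Give each group a *charge* that depends only on the partition:

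- 40 for a group of type 1 with two hubs, both in $Y$;
- 16 for a group of type 2 whose hub is not in $D$;
- 20 for a group of type 3 whose hub is in $D$;
- 8 for a group of type 4;
- 0 in all other cases.

If one of two conflicting hubs is in $C$, the other is in $D$. Thus, in the first case, both hubs are in $O$. In the second case, either the hub is in $O$ or its average penalty is 16. In every case, the charge is at most the group's contribution to $|O|+\Pi$. Write $|D|=\delta N$. By (2), the total charge is at most $(1-2\delta)N+75$. In particular, $\delta\le\frac12+o(1)$.

For each group, sum $\exp(-0.08\cdot\text{charge})$ over the possible assignments of its hubs to $X,Y,D$. Two conflicting hubs admit only the assignments $XD$, $DX$, $YD$, $DY$, $DD$ and $YY$. The sums are bounded as follows.

| Type | Total hub size | Bound on the sum | Logarithm of the bound, divided by hub size |
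|---|---|---|---|
| 1 | 40 | $5+\mathrm e^{-3.2}$ | $<0.0405$ |
| 2 | 24 | $1+2\mathrm e^{-1.28}$ | $<0.019$ |
| 3 | 20 | $2+\mathrm e^{-1.6}$ | $<0.040$ |
| 4 | 16 | $3\mathrm e^{-0.64}$ | $<0.029$ |

The product of these sums over all groups is at most $\exp(0.0405N)$. Hence the number of possible partitions with a given $\delta$ is at most

$$
\exp\big(0.0405N+0.08(1-2\delta)N+6\big). \tag{4}
$$

Next let $x,y\ge\frac15$ and $x+y=1-\delta\ge\frac12$. For fixed $\delta$, the function $\psi$ is concave along this segment and symmetric in $x,y$. Using this and then the formula for $\partial\psi/\partial y$, we get

$$
\psi(x,y)\ge\psi\left(\tfrac15,\tfrac45-\delta\right)\ge\psi\left(\tfrac15,\tfrac3{10}\right)+\left(\tfrac12-\delta\right)\ln1.4\ge0.0816+0.16(1-2\delta).
$$

By (3) and uniform continuity, each partition covered by (E2) fails with probability at most

$$
\exp\big(-0.0408N-0.08(1-2\delta)N+o(N)\big).
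$$

Multiplying by (4) and summing over the at most $N+1$ values of $\delta$ gives a quantity that tends to zero.

**The known good hubs.** Fix a bijection satisfying (E1) and (E2), and run round 5. Call a set $X$ of good hubs *closed* if every good hub tested by $X$ belongs to $X$. Intersections of closed sets are closed. The set of all good hubs is closed, and by (2) its size exceeds $(N-75)/2\ge q$.

Let $K_0$ be minimal under inclusion among closed sets of size at least $q$, and let $S_0$ be the set of other good hubs. There is no test from $K_0$ to $S_0$. Applying (E2) with both scenarios equal to $G$ gives $|S_0|<q$. Every hub outside $S_0$ that tests $S_0$ is faulty, so (E1) gives $|S_0|\le\frac45|F|$. Since $q\ge N/6$, it remains to show that $K_0\subseteq K$.

Let $G'$ be any scenario after round 5, and define $C,D,O,\rho$ from $G$ and $G'$. A hub tested by a processor good in both scenarios lies in $C\cup D$. Consequently $C$ is closed and does not test $O$. The tests made by the remainder also give $|C|+|D|\ge16\rho$.

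If $|C|\le N/5$, then (E1) gives $|D|\ge\frac54|C|$. It follows that

$$
|D|-|C|\ge\tfrac19(|C|+|D|)\ge\rho,
$$

contrary to (2). So $|C|>N/5$, and (E2) with $X=C$ gives $|O|<q$. By (2),

$$
2|C|+75>|C|+|D|>N-q,
$$

and hence $|C|>2q$. Thus $C\cap K_0$ is closed and has size at least $|C|-|S_0|>q$. Minimality gives $K_0\subseteq C$. Every hub of $K_0$ is therefore good in every scenario. ∎

### Appendix B: Proof of Proposition 2

The following definitions and observations apply to both strips. Add a fictitious empty cell at the end of the strip.

If an active side accepted exactly one side of the next cell, that side is its *successor*. Otherwise it has no successor. A good active side has a successor exactly when the next cell is nonempty, and its successor is then the good side of that cell.

Divide the real cells into *intervals* as follows. Starting at the first cell not yet covered, choose a longest path of successors that begins at an active side of that cell. This path is a *spine*, and the cells it meets form the next interval. The last side of a spine has no successor.

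Each cell has one side off the spines. Divide these sides into *outer chains*, which are the maximal sequences in which each side is the successor of the previous one. A passive side forms an outer chain by itself.

Define the *budget* $\beta$ of an interval by counting 1 if its first cell is empty, 2 for each of its other empty cells, and 1 if the cell following it is empty. Then

$$
\beta\ge1\ \text{ for every interval},\qquad \sum\beta\le2e+1. \tag{5}
$$

For the first claim, suppose an interval has no empty cell. Its good sides form a path of successors as long as the spine. This path cannot continue, so the following cell is empty. For the second claim, each real empty cell contributes at most 2 in total, and the fictitious cell contributes at most 1.

A *run* is a maximal sequence of consecutive nonempty cells. There are at most $e+1$ runs. The good sides of a run form a path of successors. Once this path enters a spine, it follows the spine to its end and stops there. Thus its sides off the spines form an initial segment, and at most one outer chain ends at a good side of the run.

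Now consider the wide strip. By (5), there are at most $2e+1$ spines. Diagnose each in round 6 by Lemma 1. An outer chain whose last side shares a cell with a good spine side is then known faulty. Every other outer chain ends in an empty cell or at a good side of a run, so there are at most $e+(e+1)$ of them. Diagnose each in round 7 by Lemma 1, or by a direct test if it is a passive side. ∎

### Appendix C: Proof of Proposition 3

We use the intervals, budgets and runs of Appendix B. Number the cells of an interval of length $L$ **backward**, so that its last cell is $0$ and its first is $L-1$. Let $x_i$ be the spine processor in cell $i$, and let $y_i$ be the other processor. The good spine processors are $x_0,\dots,x_{s-1}$ for some $s\ge0$. If $s\ge1$, the cell following the interval is empty.

An interval is *simple* if at most one outer chain ends in its cells $1,\dots,L-1$. A nonsimple interval therefore has $L\ge3$. A nonsimple interval is *forked* if $L\ge5$ and the successors of $y_2$ and $y_3$ are $x_1$ and $x_2$, respectively. The other nonsimple intervals are *eligible*. These properties are determined by the reports.

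**The schedule.** Give each interval one helper in round 6, which is possible by (5). Give a second helper to as many eligible intervals as the $k$ helpers allow.

1. In a simple interval, diagnose the spine by Lemma 1, with the helper testing $x_0$ in round 6.
2. In a nonsimple interval, the helper tests $x_1$. Let $\ell$ be the largest even number at most $L-1$. For each even $i<\ell$, processor $x_i$ tests $x_{\min(i+3,\ell)}$. These tests are disjoint, and all take place in round 6.
3. A second helper tests $y_1$ if the successor of $y_1$ is $x_0$, and tests $y_0$ otherwise. If the outer chain continues past the tested processor, cut it there. Complete the diagnosis of the part ending at that processor by Lemma 1. This needs no further helper.
4. Apply Lemma 1 to every other outer chain, with the helper's test in round 7. Omit that test if the chain is already diagnosed.
5. In round 7, helpers test all undiagnosed spine processors of nonsimple intervals. The known good spine processors of nonsimple intervals serve as new helpers.

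**Counting the round-7 tests.** Issue one token to each empty cell, including the fictitious one, and one to each run. There are at most $2e+2$ tokens. The token of an empty cell pays for the helper's test of an outer chain ending in that cell. The token of a run pays for the helper's test of an outer chain ending at the run's last good processor off the spines. A token is *unused* if no such test is made in round 7.

The remaining round-7 tests by helpers are *extra*. They are the tests in step 5 and the tests of outer chains that end opposite a good spine processor. Assign each extra test to the interval containing its target.

An interval *claims* the unused tokens of its cells other than its first. If $s\ge1$, it also claims the token of the following cell and the token of the run ending at $x_0$, whenever these are unused. No token is claimed twice. Define the *excess* of an interval by

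$$
E=\#\text{extra tests}-\#\text{new helpers}-\#\text{claimed tokens}.
$$

It suffices to prove that $\sum E\le0$. Observe that if $x_0$ is known good after round 6, it has rejected both processors of the following cell, unless that cell is fictitious. Either way, the token of that cell is unused.

**Case 1: the interval is simple.** If $s=0$, there are no extra tests. If $s\ge1$, then $x_0$ is known good and $y_0$ is known faulty. By simplicity there is at most one extra test, and the token of the following cell is claimed. Thus $E\le0$.

**Case 2: the interval is nonsimple and $s\ge2$.** The helper accepts $x_1$, so $x_1$ and $x_0$ are known good. Follow the tests of step 2, starting from $x_0$. They establish that $x_0,\dots,x_{r-1}$ are good, where

$$
r=\begin{cases}\ell+1&\text{if }s>\ell,\\ 2\lfloor s/2\rfloor&\text{if }s\le\ell.\end{cases}
$$

In the first case, $L\le r+1$. In the second, $x_{r-2}$ rejects $x_{\min(r+1,\ell)}$. In both cases, $x_r$ is the only spine processor that can remain undiagnosed.

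There are thus at most two extra tests: one of $x_r$ and, if $x_r$ is good, one of an outer chain ending at $y_r$. There are at least $r$ new helpers and one claimed token. Hence $E\le-2$ if $r\ge3$ or $s=2$.

The remaining possibility is $s=3$, $r=2$ and $L\ge5$, where $E\le-1$. Here both processors of cell 1 are diagnosed. Unless $y_2$ reported correctly on both, it is known faulty and again $E\le-2$. We conclude that $E\le-1$ throughout Case 2, and that

$$
E\le-2\quad\text{unless } s=3,\ L\ge5,\ \text{and the successor of }y_2\text{ is }x_1. \tag{6}
$$

**Case 3: the interval is nonsimple and $s\le1$.** The helper rejects $x_1$, so $x_1,\dots,x_{L-1}$ are known faulty. The only possible extra tests are of $x_0$ and, if $s=1$, of an outer chain ending at $y_0$. Thus $E\le1+s\le2$.

We next show that $\beta\ge2$. Suppose an original outer chain ends in cell $i\ge1$, and $x_i,x_{i-1}$ are both faulty. Then cell $i$ or cell $i-1$ is empty, since otherwise $y_{i-1}$ would be the successor of $y_i$. Outer chains end in two cells $i_1,i_2$ with $1\le i_1<i_2\le L-1$. If $s=0$, using $i_1$ gives an empty cell other than the first. If $s=1$, using $i_2$ gives an empty cell in the interval, and the following cell is also empty. Either way, $\beta\ge2$.

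If the interval is forked, then $y_2$ and $y_3$ are known faulty. The tokens of cells 2 and 3 are claimed, so $E\le0$.

If the interval has a second helper, then $E\le0$ as well:

- Suppose it tests $y_1$ and $y_1$ is good. Then $x_0$ is known good, and there is no extra test.
- Suppose it tests $y_1$ and $y_1$ is faulty. Then the token of cell 1 is claimed. If $s=1$, the run ending at $x_0$ consists of cell 0 alone, so its token is also claimed.
- Suppose it tests $y_0$. Only $x_0$ can need an extra test. If $y_0$ is good, then $x_0$ is known faulty. If cell 0 is empty, its token is claimed. If $x_0$ is good, then $y_1$ is faulty, because $x_0$ is not its successor. The run then consists of cell 0 alone, and its token is claimed.

**Summing over the intervals.** The three cases show that $E\le0$, except possibly in an eligible interval with only one helper. If there is no such interval, we are done.

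Otherwise all $k$ helpers were assigned. Let $h\in\{1,2\}$ be the number assigned to an interval. We claim that

$$
E\le2(\beta-h).
$$

For $h=1$, this holds because either $E\le0$, or $E\le2$ and $\beta\ge2$. For $h=2$ and $\beta\ge2$, it holds because $E\le0$.

Finally, let $h=2$ and $\beta=1$. We are then in Case 2, so the following cell is empty and the interval itself has no empty cell. In the exceptional situation of (6), $y_3$ would be good and would have successor $x_2$. The interval would then be forked, whereas it is eligible. Hence $E\le-2$, which proves the claim.

By (5), $\sum E\le2(2e+1-k)\le0$. ∎

### Appendix D: Proof of Proposition 4

Implied constants in this proof may depend on $N_0$. Let $V$ be the set of processors outside the strips and the line, where each of these is taken with its dead processors. The strips and the line have nonpositive surplus, so $V$ has a strict good majority.

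Only the remainder and the groups with hubs can have positive surplus, and they have $O(1)$ processors. There are therefore $O(1)$ discards, empty cells and faulty members of the line. In particular, $|V|=O(1)$.

Consider all spines and outer chains of the two strips, together with the maximal chains of the line. These chains are disjoint. The good sides of a run lie in at most two of them, so all good processors outside $V$ lie in $O(1)$ chains. The longest chain thus has $\Omega(n)$ processors.

List the processors of each chain block by block. Say that $u$ *implies* $v$ if every scenario containing $u$ contains $v$. Each processor in a list implies all later ones.

**Round 6.** Call a chain *long* if it has at least $n^{2/3}$ processors, and put $p=\lceil\sqrt n\rceil$. In each long chain, mark the processors $z_0,z_1,z_2,\dots$ at distances $0,p,2p,\dots$ from the end. Perform the following tests.

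1. For each even $i$, processor $z_i$ tests $z_{i+3}$ if the latter exists.
2. For each ordered pair of long chains, an unmarked processor among the last $p$ of the first tests one among the last $p$ of the second.
3. Each member of $V$ tests a different unmarked processor within distance $p$ of the middle of the longest chain.

There are at most $n^{1/3}$ long chains, so for large $n$ these tests can be chosen disjoint.

Consider a long chain in which $z_3$ is good, and let $m$ be the largest odd index for which $z_m$ is good. By step 1, all processors from $z_m$ to the end imply one another. This segment omits fewer than $2p$ good processors of the chain. By step 2, all such segments imply one another. Hence one equivalence class of mutual implication is good and contains all but $O(n^{2/3})$ of the good processors.

Call an equivalence class *large* if it has at least $n/2-n^{3/4}$ members. There are at most two large classes, and in every scenario at least one is good. If there is only one, it is known good.

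Suppose there are two. Together they omit at most $2n^{3/4}$ processors. The longest chain therefore contains a member $u$ of a large class before all targets of step 3, and a member $v$ of a large class after them.

- If $u$ and $v$ lie in different classes, the class of $v$ is known good, because $u$ implies $v$.
- If they lie in the same class, so do all targets of step 3. The majority report of $V$ gives the status of that class. If it is faulty, the other large class is good.

Thus some large class is known good after round 6.

**Round 7.** The processors outside $V$ can be divided into pairs with at most one good member in every scenario: pair members of conflicting sides, and pair each remaining processor with a dead one. All but $O(1)$ members of the known good class therefore have distinct known faulty partners. At most $2n^{3/4}+O(1)$ processors remain undiagnosed, and the known good class tests them all. ∎

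### Appendix E: Proof of Theorem 1

By Proposition 4, we may assume $N\ge N_0$. Let $K,S,F$ be as in Proposition 1. The helpers are the members of $K$ and the reserve processors accepted by members of $K$. Let $H$ be their number. Let $j$ be the number of reserve processors whose round-5 testers are outside $K$. These testers lie in different special hubs, so

$$
|S|+|F|\ge16j. \tag{7}
$$

A *trimmed group* is a group of type 1 to 4 without the couples that it gave to the line. The trimmed groups, the line, the discards, the strips, the reserve and the remainder partition the processors. A trimmed group with a hub in $K$ is already diagnosed, because its other classes conflict with that hub.

Every undiagnosed processor outside the strips thus lies in one of the following pieces:

- a class of a trimmed group with no hub in $K$, where the small class of type 4 is taken with its tails;
- a maximal chain of the line;
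- a piece of a discard;
- a single remainder processor, or one of the $j$ reserve processors above.

Assign *demand* $\frac12$ to each piece, $2e_w+1$ to the wide strip, and $2e_n+2$ to the narrow strip. Here $e_w$ and $e_n$ are the numbers of empty cells in the two strips. Let $\Delta$ be the total demand.

It suffices to show that $\Delta+\frac12\le H$. Indeed, by Lemma 1 one helper can serve two pieces, one in each round. The algorithm serves the pieces, gives the wide strip the helpers that its procedure calls for, and gives all other helpers to the narrow strip. Propositions 2 and 3 then complete the diagnosis.

The trimmed groups have at most $(|S|+|F|)/8$ pieces. Their total surplus is at most $|K|+|S|-|F|+4g$, where $g$ is the number of faulty hubs of type 4. Each such hub gave eight faulty tails to the line, so the line has $f\ge8g$ faulty members. The line has surplus $-2f$ and demand at most $f+\frac12$. Hence, for $1\le\lambda\le\frac32$, the trimmed groups and the line together satisfy

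$$
\text{surplus}+\lambda\cdot\text{demand}\le|K|+\left(1+\tfrac\lambda{16}\right)|S|-\left(1-\tfrac\lambda{16}\right)|F|+\tfrac\lambda2. \tag{8}
$$

For each discard, the same expression is at most zero, since its number of pieces is at most its deficit.

**The reserve is full.** Take $\lambda=1$. We bound surplus plus demand for each part.

- Since $|S|\le\frac45|F|$, the right side of (8) is at most $|K|-\frac1{24}(|S|+|F|)+\frac12$. By (7), this is at most $|K|-\frac23j+\frac12$.
- The two strips contribute at most 3, and the remainder contributes at most $112.5$.
- Every reserve cell has nonpositive surplus. At least $\max(0,1000-j)$ reserve cells have both testers in $K$, and each of these either supplies a helper or has deficit 2. The reserve therefore contributes at most $H-|K|+\frac j2-\max(0,1000-j)$.

The total surplus is positive, so

$$
\Delta<H-\tfrac j6-\max(0,1000-j)+116\le H-50.
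$$

**The reserve is not full.** Then all narrow cells and crosses are in the reserve. The narrow strip has no cells, and every wide cell consists of two squares, so the wide strip has deficit $8e_w$.

Take $\lambda=\frac32$. Since $|S|\le\frac45|F|$, the right side of (8) is at most $|K|+1$. The strips, the reserve and the remainder contribute at most an absolute constant to surplus plus $\lambda$ times demand. Therefore

$$
\tfrac32\Delta\le|K|+O(1).
$$

Since $|K|\ge N_0/6$, a sufficiently large $N_0$ gives $\Delta+\frac12\le|K|\le H$. ∎
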